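\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bilinear Hilbert transforms along variable curves]{The Lipschitz Threshold for Bilinear Hilbert Transforms Along Variable Polynomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bilinear Hilbert transform along curves $(t,P_x(t))$, where the polynomial $P_x$ depends on the point $x$ and has no constant or linear term. For Lipschitz coefficients we prove local $L^p\times L^q\to L^r$ bounds for all H\"older exponents with $r>1$. Under any weaker modulus of continuity, and in particular for measurable coefficients, every such bound can fail, already for parabolas. Both results come from a reduction to dyadic paraproducts, based on a smoothing inequality that requires no regularity in $x$.
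\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M$ be a finite set of integers larger than $1$, with largest element $d$ and cardinality $\kappa\geq1$. Given real measurable functions $a_m$, put $P_x(t)=\sum_{m\in\mathcal M}a_m(x)t^m$. For Schwartz functions $f,g$ and $0<T\le\infty$, define
\[
H_P^{\e,R}(f,g)(x)=\int_{\e<|t|<R}f(x-t)\,g(x-P_x(t))\,\frac{dt}{t},
\qquad H^*_{P,T}=\sup_{0<\e<R<T}|H_P^{\e,R}|.
\]
Unless stated otherwise, $1<p,q<\infty$ and $1/r=1/p+1/q$.

\begin{theorem}\label{thm-lip}
There is $c_d>0$ such that, if $\sum_mT^m\|a_m\|_{\Lip}\le c_d$, then
\begin{equation}\label{main}
\|H^*_{P,T}(f,g)\|_r\lesssim\|f\|_p\|g\|_q
\end{equation}
whenever $r>1$. The constant depends only on $d,p,q$.
\end{theorem}

The Lipschitz condition cannot be relaxed at all.

\begin{theorem}\label{thm-neg}
Let $m\ge2$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(h)/h\to\infty$ as $h\to0$. There is $u:\R\to[0,1]$ with $|u(x)-u(x')|\le\omega(|x-x'|)$ such that the operator
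\[
(f,g)\mapsto\mathrm{p.v.}\int_{-T}^Tf(x-t)\,g(x-u(x)t^m)\,\frac{dt}t
\]
is unbounded from $L^p\times L^q$ to $L^{r,\infty}$ for all $0<T\le1$, $1<p,q<\infty$ and $r>0$.
\end{theorem}

In a smaller range of exponents, only the orders of magnitude of the coefficients need to be regular.

\begin{theorem}\label{thm-size}
Let $A\ge1$. Suppose that the $a_m$ are measurable and $b_m\le|a_m|\le Ab_m$, where $\|b_m\|_{\Lip}\le AT^{-m}$. Then \eqref{main} holds whenever $1/p+\kappa/q<1$, with a constant depending only on $A,d,p,q$.
\end{theorem}

For $T=\infty$ the hypothesis says that the $b_m$ are constant. The range is sharp up to its boundary; see Appendix \ref{app}.

For constant coefficients these operators were studied by Li \cite{Li}, Lie \cite{Lie1} and Li and Xiao \cite{LX}, whose bounds are uniform in $P$. The problem of finding the minimal regularity in $x$ for variable curves is the third theme of Lie's program \cite{Lie2}. He proved that measurability suffices for the two linear themes: the planar Hilbert transform along $(t,P_x(t))$, and Carleson operators of Stein--Wainger type. The bilinear analogue was announced there, under suitable conditions on the curves, and deferred to a sequel. Theorem \ref{thm-neg} shows that it is false for the curves $(t,u(x)t^2)$ with $u$ measurable. Theorems \ref{thm-lip} and \ref{thm-neg} together determine the minimal regularity for polynomial curves.

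Monomial curves with a measurable coefficient are also the subject of a recent preprint of Gismondi and Pathak \cite{GP}. We have seen only parts of it, and our statements for a single monomial may overlap with theirs. For linear operators in the plane whose coefficient depends on both variables, there are Lipschitz results in \cite{GHLR,DGTZ}, and a sharp analysis of the failure for measurable coefficients in \cite{GRSY}.

Our strategy is that of Guo, Li and Zhan \cite{GLZ}. A smoothing inequality gives decay at each scale. Two different dilation rates agree at only boundedly many scales, so a reverse square function estimate applies, and what remains is a paraproduct. In \cite{GLZ} the supremum over the coefficients is outside the norm. We need it inside, and the smoothing inequalities of \cite{Li,CDR,KMPWW} do not allow this. We use the following substitute.

Let $\mathcal R$ be the set of real polynomials $\phi$ of degree at most $d$, with coefficients in $[-2,2]$, such that $\phi(0)=\phi'(0)=0$ and $|\phi'(t)|\ge2^{-d}$ for $1/2\le|t|\le2$. Fix a real smooth function $\rho$ supported in $\{1/2\le|t|\le2\}$, and set
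\[
\mathcal A_{L,L'}(f,g)(x)=\sup_{\phi\in\mathcal R}\Big|\int f(x-Lt)\,g(x-L'\phi(t))\,\rho(t)\,dt\Big|.
\]
Call $g$ a \emph{$\mu$-wave} if $|g|\le1$ and its spectrum lies in $\{\mu/2\le|\xi|\le2\mu\}$.

\begin{proposition}\label{smooth}
There is $c=c(d)>0$ such that the following holds. Let $\delta\ge1$, and let $J$ run over a family of disjoint subintervals of an interval $I$.
\begin{enumerate}
\item[(i)] If $|f_J|\le1$ and $g$ is a $\delta/|I|$-wave, then $\sum_J\int_J\mathcal A_{|J|,|I|}(f_J,g)\lesssim\delta^{-c}|I|$.
\item[(ii)] If $|f|\le1$ and $g_J$ is a $\delta/|J|$-wave, then $\sum_J\int_J\mathcal A_{|I|,|J|}(f,g_J)\lesssim\delta^{-c}|I|$.
\end{enumerate}
\end{proposition}

The paraproducts that appear are dyadic. Let $\E_k$ denote averaging over dyadic intervals of length $2^k$. For $\nu\in\Z$ and a finite interval $I\subset\Z$, put
\[
\Pi_{m,\nu,I}(F,G)=\sum_{k\in I}(\E_{k-1}F-\E_kF)\,\E_{mk+\nu}G.
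\]
For fixed $\nu$ their smooth analogues obey uniform bounds \cite{Li2,GLZ}. In our problem $\nu=\lfloor\log_2|a_m(x)|\rfloor$ depends on $x$. We show that the bounds survive when $|a_m|$ is comparable to a Lipschitz function, and that they fail in general. Our methods leave the following open.

\begin{question}
Does Theorem \ref{thm-lip} hold for some $r\le1$? If $|a_m|$ takes values in $N$ dyadic intervals, how fast can the norm of $H^*_{P,\infty}$ grow with $N$?
\end{question}

\emph{Notation.} Implicit constants, and the small constants $c>0$, may depend on $d$, the exponents and fixed bump functions. We write $M$ for the Hardy--Littlewood maximal operator, $M^2=M\circ M$, and $M_sf=(M|f|^s)^{1/s}$. We put $Hf=\mathrm{p.v.}\int f(\cdot-t)\,dt/t$, so $H^2=-\pi^2$. Let $S_k$ have multiplier $\widehat\varphi(2^k\xi)$, where $\widehat\varphi$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\Delta_k=S_k-S_{k+1}$. When $r>1$ we fix $p_0\in(1,p)$ and $q_0\in(1,q)$ with $1/p_0+1/q_0=1$.

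\emph{Organization.} Section \ref{sec-para} states the reduction to paraproducts and estimates them. Section \ref{sec-single} proves Proposition \ref{smooth}, and Section \ref{sec-dec} proves the reduction. Theorems \ref{thm-lip} and \ref{thm-size} are deduced in Section \ref{sec-pos}, and Theorem \ref{thm-neg} in Section \ref{sec-neg}.

\section{Estimates for the paraproducts}\label{sec-para}

Let $P=\sum_{m\in\mathcal M}a_mt^m$ be a nonzero polynomial with constant coefficients, and let $c_0=d^{-2}4^{-d}$. For $a_m\neq0$ set $\nu_m=\lfloor\log_2|a_m|\rfloor$ and
\[
\K_m=\{k\in\Z:\ |a_{m'}|2^{m'k}\le c_0|a_m|2^{mk}\text{ for all }m'\ne m\}.
\]
These are disjoint intervals of integers. Let $\Theta(P)$ be the set of $t$ for which the two largest of the numbers $|a_mt^m|$ are nonzero and have ratio at most $C_0=4^d/c_0$. It is covered by $O(1)$ dyadic shells, and it is empty if $P$ is a monomial. If $k$ lies in no $\K_m$, then $\Theta(P)$ contains $\{2^{k-1}\le|t|\le2^{k+1}\}$. Define
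\[
N_{P,R}(f,g)(x)=\int_{\Theta(P)\cap[-R,R]}|f(x-t)\,g(x-P(t))|\,\frac{dt}{|t|}.
\]
Let $e_m=1/m$ for odd $m$, and $e_m=0$ for even $m$.

\begin{theorem}\label{dec}
Let $r>1$ and let $f,g$ be Schwartz functions. There is a function $\mathcal E$ with $\|\mathcal E\|_r\lesssim\|f\|_p\|g\|_q$ such that, for all $P\neq0$ and $0<\e<R<\infty$,
\begin{multline*}
\Big|H_P^{\e,R}(f,g)-\sum_{a_m\neq0}\big[\Pi_{m,\nu_m,I_m}(Hf,g)-e_m\sgn(a_m)\,\Pi_{m,\nu_m,I_m}(f,Hg)\big]\Big|\\
\le\mathcal E+N_{P,R}(f,g)
\end{multline*}
pointwise, where $I_m=\{k\in\K_m:2\e\le2^k\le R/2\}$.
\end{theorem}

Since $\mathcal E$ does not depend on $P$, the theorem may be applied at each point $x$ with $P=P_x$. The next result controls the main terms.

\begin{theorem}\label{para}
Let $m\geq2$ and $r>1$. Let $\nu:\Omega\to\Z$, $\Omega\subset\R$, be such that each set $\{\nu=n\}$ is a union of dyadic intervals of length $2^n$. Then
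\[
\Big\|\sup_{I\subset(-\infty,0]}|\Pi_{m,\nu(x),I}(F,G)(x)|\Big\|_{L^r(\Omega)}\lesssim\|F\|_p\|G\|_q.
\]
\end{theorem}

For numerical sequences write
\[
[X,Y]=\sum_{k\in I}(X_{k-1}-X_k)Y_k,\qquad \|X\|_*=\sup_k|X_k|+\Big(\sum_k|X_{k-1}-X_k|^2\Big)^{1/2}.
\]
Summation by parts and the Cauchy--Schwarz inequality give, uniformly in $I$,
\begin{equation}\label{parts}
|[X,Y]+[Y,X]|\lesssim\|X\|_*\|Y\|_*,\qquad|[X,Y]|+|[Y,X]|\lesssim\|X\|_*\|Y\|_{\ell^2}.
\end{equation}
The function $\|(\E_kF)_k\|_*$ has $L^p$ norm $O(\|F\|_p)$. Also $\|(\E_{mk+\nu}G)_k\|_*\lesssim\|(\E_lG)_l\|_*$ for every $\nu$.

\begin{proof}[Proof of Theorem \ref{para}]
Suppose that $w_k$ is constant on dyadic intervals of length $2^k$, and that $|w_k|\le MG$. The Burkholder--Davis--Gundy and H\"older inequalities give
\begin{equation}\label{bdg}
\Big\|\sup_I\Big|\sum_{k\in I}w_k(\E_{k-1}F-\E_kF)\Big|\Big\|_r\lesssim\|F\|_p\|G\|_q.
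\end{equation}
Split $I$ into two intervals according to whether $mk+\nu\ge k$.

On the first interval, $k\le0$ forces $\nu\ge(1-m)k\ge k$. So \eqref{bdg} applies with $w_k=\sum_{n\ge(1-m)k}\Id_{\{\nu=n\}}\E_{mk+n}G$.

On the second interval, by \eqref{parts} it suffices to bound
\[
\sum_k\E_kF\,(\E_{m(k-1)+\nu}G-\E_{mk+\nu}G).
\]
This is a sum of terms $w'_l(\E_{l-1}G-\E_lG)$ over an interval of values of $l$. On $\{\nu=n\}$ we take $w_l'=\E_kF$ with $k=\lceil(l-n)/m\rceil$ if $k\le0$ and $mk+n<k$. Elsewhere we take $w'_l=0$. In the first case $l\le mk+n\le\min(k,n)$, so $w_l'$ is constant on dyadic intervals of length $2^l$. Now use \eqref{bdg} with $F$ and $G$ interchanged.
\end{proof}

\subsection{Reverse square function estimates}
We need a vector-valued form of the estimates in \cite[Section 2.1]{GLZ}.

\begin{lemma}\label{rev}
Let $1<r,s<\infty$, and let $h_n^\iota$ have spectrum in $\{2^{-n-2}\le|\xi|\le2^{-n+2}\}$, where $\iota$ runs over a countable set. Then
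\[
\Big\|\Big(\sum_\iota\sup_I\Big|\sum_{n\in I}h_n^\iota\Big|^s\Big)^{1/s}\Big\|_r\lesssim_{r,s}
\Big\|\Big(\sum_\iota\Big(\sum_n|h_n^\iota|^2\Big)^{s/2}\Big)^{1/s}\Big\|_r.
\]
\end{lemma}

\begin{proof}
We may assume that all sums are finite and that $n$ lies in one residue class modulo $6$. For $n_1$ in that class, $\sum_{n\ge n_1}h_n^\iota=S_{n_1-2}\sum_nh_n^\iota$. Hence the supremum is $O(M\sum_nh_n^\iota)$. For $w\in A_s$, the weighted maximal and Littlewood--Paley inequalities \cite{Ku} bound its $L^s(w)$ norm by that of $(\sum_n|h_n^\iota|^2)^{1/2}$. Rubio de Francia's extrapolation theorem \cite{CMP} gives the $L^r(\ell^s)$ inequality.
\end{proof}

\section{Single-scale estimates}\label{sec-single}

We identify polynomials with their coefficient vectors. In proving Proposition \ref{smooth} we may assume that $\delta$ is large.

\subsection{Technical lemmas}

We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} in the following form (see also \cite{GLYZ}). Let $p_n=n(n+1)$, and partition $[0,1]$ into intervals $\theta$ of length $\sigma$. If $u_\theta$ has spectrum within distance $O(\sigma^n)$ of $\{(t,\dots,t^n):t\in\theta\}$, then
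\begin{equation}\label{decoup}
\Big\|\sum_\theta u_\theta\Big\|_{L^{p_n}(\R^n)}\lesssim_{n,\e}\sigma^{-\e}\Big(\sum_\theta\|u_\theta\|_{p_n}^2\Big)^{1/2}.
\end{equation}

The first lemma says that a wave can be nearly constant on only a one-dimensional family of polynomial graphs. It is a variant of estimates in \cite{GGW,CGY}, and the slicing of the cone in its proof goes back to \cite{PS}.

\begin{lemma}\label{few}
Given $D\in\mathbb N$ and $\e>0$, there is $\eta>0$ such that the following holds. Let $G$ be measurable on $[0,1]\times\R$, with each $G(t,\cdot)$ a $\delta$-wave, and put $F_G(Q)=\int_0^1G(t,Q(t))\,dt$. Then the real polynomials $Q$ of degree at most $D$ with coefficients in $[-A,A]$ and $|F_G(Q)|\ge\delta^{-\eta}$ are covered by $O_{A,D,\e}(\delta^{1+\e})$ balls of radius $1/\delta$.
\end{lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{moment}
\int_{[-A-1,A+1]^{D+1}}|F_G|^{p_D}\lesssim\delta^{-D+\e/2}.
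\end{equation}
Indeed, $F_G$ is $O(\delta)$-Lipschitz by Bernstein's inequality. So \eqref{moment} bounds the size of a $1/\delta$-separated subset of the set in question by $O(\delta^{1+\e/2+\eta(p_D+D+1)})$.

Let $N$ be a large multiple of $D!$. Let $K$ be the $D!$-th power of an integer, with $\delta\le K^N\lesssim_N\delta$. Rescale the second variable so that each $G(t,\cdot)$ is a $1$-wave. A smooth partition of unity writes $G$ as a sum of $O(K)$ bounded functions, each with spectrum (in the second variable) in an interval $\Omega$ of length $1/K$ at distance $\sim1$ from $0$.

Fix $\Omega$. For $0<\lambda\le1$ let $B(\lambda)=\prod_{i=0}^D[-K^N\lambda^i,K^N\lambda^i]$, where the $i$-th coordinate is the coefficient of $t^i$. Let $\mathcal D_n(\lambda)$ be the supremum of the mean of $|F_G|^{p_n}$ over $B(\lambda)$, taken over all $|G|\le1$ with spectrum in $\Omega$. This class is invariant under $G(t,y)\mapsto G(t,y+Q_0(t))$. Hence the same bound holds on all translates of $B(\lambda)$. Since $|F_G|\le1$, we have $\mathcal D_{n+1}\le\mathcal D_n\le1$.

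We claim that, for $1\le n\le D$ and every $\e'>0$,
\begin{equation}\label{step}
\mathcal D_n(\lambda)\lesssim_{\e'}K^{\e'-(n+1)/2}\,\mathcal D_n(K^{-1/n}\lambda)\qquad\text{if }K^N\lambda^n\ge K.
\end{equation}
Put $\sigma=K^{-1/n}$, and freeze all coefficients of $Q$ except those of $t,\dots,t^n$. As a function of these, $u_\theta=\int_\theta G(t,Q(t))\,dt$ has spectrum in $\{\zeta(t,\dots,t^n):\zeta\in\Omega,\ t\in\theta\}$. This lies within $O(1/K)$ of a fixed dilate of the arc over $\theta$. The corresponding sides of $B(\lambda)$ are at least $K$. So we may multiply by a Schwartz weight adapted to these sides, with spectrum in $[-1/K,1/K]^n$, and apply \eqref{decoup}.

For $\theta=[t_0,t_0+\sigma]$ we have $u_\theta=\sigma F_{G_\theta}(Q(t_0+\sigma\,\cdot))$, where $G_\theta(t,y)=G(t_0+\sigma t,y)$. The linear map $Q\mapsto Q(t_0+\sigma\,\cdot)$ sends $B(\lambda)$ onto a set of volume $|B(\sigma\lambda)|$ inside a bounded dilate of $B(\sigma\lambda)$. Thus the mean of $|u_\theta|^{p_n}$ over any translate of $B(\lambda)$ is $O(\sigma^{p_n}\mathcal D_n(\sigma\lambda))$. Use H\"older's inequality in $\theta$ and integrate the frozen variables. The total factor is $K^{\e'}\sigma^{p_n/2}$, which proves \eqref{step}.

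Apply \eqref{step} $N$ times with $n=D$. This takes $\lambda$ from $1$ to $K^{-N/D}$ and gains $K^{-N(D+1)/2}$. Then, for $n=D-1,\dots,1$, apply it $N/(n+1)$ times. This takes $\lambda$ from $K^{-N/(n+1)}$ to $K^{-N/n}$ and gains $K^{-N/2}$. Altogether $\mathcal D_D(1)\lesssim_{N,\e'}\delta^{-D+D\e'}$. Summing over $\Omega$ costs $K^{p_D}\lesssim\delta^{p_D/N}$. Taking $N$ large and $\e'$ small gives \eqref{moment}.
\end{proof}

The second lemma recovers a critical value of $\Phi$ from a short piece of the unparametrized curve $(\Phi,\Psi)$. The argument is in the spirit of the quantitative Sard theorem \cite{YC}.

\begin{lemma}\label{crit}
Let $0<\lambda\le1$ and $\zeta>0$. Let $Y_1,\dots,Y_{2d}$ be $\lambda$-separated reals, and let $Z_1,\dots,Z_{2d}\in\R$. Consider polynomials $\Phi,\Psi$ of degree at most $d$ with coefficients in $[-A,A]$, and points $\xi,s_1,\dots,s_{2d}\in[-3,3]$, such that
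\begin{equation}\label{system}
\Phi'(\xi)=0,\qquad|\Psi'(\xi)|\ge\lambda,\qquad\Phi(s_i)=Y_i,\qquad|\Psi(s_i)-Z_i|\le\zeta.
\end{equation}
The set $V$ of all resulting values $\Phi(\xi)$ has measure $O_{A,d}(\zeta\lambda^{-2d})$.
\end{lemma}

\begin{proof}
The conditions define a semialgebraic family of sets. We use semialgebraic choice and $C^1$ cell decomposition, both with bounds uniform in the parameters \cite[Chapters 3, 6, 7]{vdD}. They allow us to choose a solution of \eqref{system} with $\Phi(\xi)=v$ for each $v\in V$, and to split $V$ into $O_d(1)$ points and open intervals, with the following property. On each interval the solution is $C^1$ in $v$, and each $\zeta_i(v)=\Psi(s_i)$ is monotone.

Denote $v$-derivatives by dots, and let $W=\dot\Phi\Psi'-\dot\Psi\Phi'$. This is a polynomial in $s$ of degree less than $2d$. Differentiating $\Phi(\xi)=v$ gives $\dot\Phi(\xi)=1$, so $W(\xi)=\Psi'(\xi)$. Differentiating $\Phi(s_i)=Y_i$ and $\Psi(s_i)=\zeta_i$ gives $W(s_i)=-\Phi'(s_i)\dot\zeta_i$. The $s_i$ are $\gtrsim\lambda$ apart, so Lagrange interpolation yields
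\[
\lambda\le|W(\xi)|\lesssim\lambda^{1-2d}\sum_i|\dot\zeta_i|.
\]
Integrate in $v$. On each interval the variation of $\zeta_i$ is at most $2\zeta$.
\end{proof}

For $z=(\xi,v,\phi)\in[0,1]^2\times\mathcal R$, put $\Phi_z(s)=v-\phi(\xi-s)$. This polynomial has the critical point $\xi$ with critical value $v$. Its coefficients are $O(1)$ and $\sup_{[-3,3]}|\Phi_z'|\gtrsim1$, so
\begin{equation}\label{sublevel}
|\{s\in[0,1]:|\Phi_z'(s)|\le\lambda\}|\lesssim\lambda^{1/d}\qquad(0<\lambda\le1).
\end{equation}
Given $g_1,g_2$ and $z'=(\xi',v',\phi')$, define
\[
C(z,z')=\int g_1(\Phi_z(s))\,\overline{g_2(\Phi_{z'}(s))}\,\rho(\xi-s)\rho(\xi'-s)\,ds.
\]

\begin{lemma}\label{corr}
There are $\e,\eta>0$, depending only on $d$, with the following property. Let $|g_1|\le1$ and let $g_2$ be a $\delta$-wave. There is a set $E\subset\R$ with $|E|\lesssim\delta^{-\e}$ such that, for each $z$ with $v\notin E$, there is a set $E_z\subset\R$ with $|E_z|\lesssim\delta^{-\e}$ for which
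\begin{equation}\label{bad}
|C(z,z')|\ge\delta^{-\eta}\quad\text{and}\quad|\Phi_{z'}'(\xi)|\ge\delta^{-\e}
\end{equation}
imply $\xi'\in E_z$ and $v'\in E_z$.
\end{lemma}

\begin{proof}
Let $\e=1/(4d(2d+3))$, $\lambda=\delta^{-\e}$ and $D=\lceil2/\e\rceil$. Choose $\eta<\e$ so that Lemma \ref{few} holds with $2\eta$ in place of $\eta$.

Suppose that \eqref{bad} holds, and write $\Phi=\Phi_z$, $\Psi=\Phi_{z'}$. On each of the two intervals $1/2\le|\xi-s|\le2$ we have $|\Phi'|\ge2^{-d}$. Substitute $Y=\Phi(s)$ there, and put $\gamma=\Psi\circ\Phi^{-1}$. Each derivative of $\gamma$ is $O(1)$. We obtain integrals $\int g_1(Y)\overline{g_2(\gamma(Y))}w(Y)\,dY$ over bounded intervals, with $\|w\|_{C^1}\lesssim1$.

Cut these along the grid $\lambda\Z$. Discarding the incomplete pieces and freezing $w$ on the others costs $O(\lambda)$. Hence there is a grid interval $[Y_0,Y_0+\lambda]$, in the domain of one branch of $\gamma$, with
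\[
\Big|\int_0^1g_1(Y_0+\lambda t)\,\overline{g_2(\gamma(Y_0+\lambda t))}\,dt\Big|\gtrsim\delta^{-\eta}.
\]
The Taylor polynomial $Q$ of degree $D$ approximates $t\mapsto\gamma(Y_0+\lambda t)$ on $[0,1]$ to within $O(\delta^{-2})$. Since $|g_2'|\lesssim\delta$, we get $|F_G(Q)|\ge\delta^{-2\eta}$ for $G(t,y)=g_1(Y_0+\lambda t)\overline{g_2(y)}$.

Apply Lemma \ref{few} for each of the $O(1/\lambda)$ values of $Y_0$. We obtain a list of $O(\delta^{1+2\e})$ pairs $(Y_0,Q_0)$, depending only on $g_1$ and $g_2$, with this property. Whenever \eqref{bad} holds, there are a pair in the list and points $s_i\in[-3,3]$ satisfying \eqref{system}, with $\zeta=O(1/\delta)$ and
\[
Y_i=Y_0+\frac{i\lambda}{2d},\qquad Z_i=Q_0\Big(\frac i{2d}\Big).
\]
Lemma \ref{crit}, applied with $\lambda/(2d)$, attaches a set $V$ to each pair. The measures of these sets add up to $O(\delta^{(2d+2)\e})$. Let $E$ be the set of points lying in more than $\delta^{(2d+3)\e}=\delta^{1/(4d)}$ of them. Then $|E|\lesssim\delta^{-\e}$.

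Now fix $z$ with $v\notin E$. At most $\delta^{1/(4d)}$ pairs can occur. For each of them, the equations $\Phi(s_i)=Y_i$ leave $O(1)$ choices for $(s_i)$. The values $\Psi(s_i)$ then determine $\Psi$ to within $O(\delta^{-1}\lambda^{-d})=O(\delta^{-1/2})$. So the polynomials $\Phi_{z'}$ satisfying \eqref{bad} fall into $O(\delta^{1/(4d)})$ classes of diameter $O(\delta^{-1/2})$.

If $\Psi_0$ is a fixed member of the class of $\Phi_{z'}$, then
\[
|\Psi_0'(\xi')|+|v'-\Psi_0(\xi')|\lesssim\delta^{-1/2}.
\]
By \eqref{sublevel}, this confines $\xi'$, and then $v'$, to $O(1)$ intervals of length $O(\delta^{-1/(2d)})$. Their union over all classes is a set $E_z$ of measure $O(\delta^{-1/(4d)})$.
\end{proof}

\subsection{Proof of Proposition \ref{smooth}}
Rescale so that $I=[0,1]$. Linearize the supremum by a measurable choice of $\phi_x\in\mathcal R$ and of a unimodular factor $h(x)$. Let $x_J$ be the left endpoint of $J$.

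For (i), write $x=x_J+|J|\xi$ and $z(x)=(\xi,x,\phi_x)$. The term of index $J$ is
\[
|J|\int f_J(x_J+|J|s)\int_0^1h(x)\,g(\Phi_{z(x)}(s))\,\rho(\xi-s)\,d\xi\,ds.
\]
By Cauchy--Schwarz in $s$, this is $\lesssim|J|(\iint|C(z(x),z(x'))|\,d\xi\,d\xi')^{1/2}$, where $g_1=g_2=g$. The pairs with $|\Phi'_{z(x')}(\xi)|<\delta^{-\e}$ have measure $O(\delta^{-\e/d})$, by \eqref{sublevel}. For the other pairs we use the conclusion $\xi'\in E_z$ of Lemma \ref{corr}. The double integral is therefore $\lesssim|E\cap J|/|J|+\delta^{-c}$. The set $E$ is the same for every $J$, so Cauchy--Schwarz in $J$ gives (i).

For (ii), write $x=x_J+|J|v$ and $z(x)=(x,v,\phi_x)$. The function $\tilde g_J(y)=g_J(x_J+|J|y)$ is a $\delta$-wave, and the whole sum is
\[
\int f(s)\sum_J\int_Jh(x)\,\tilde g_J(\Phi_{z(x)}(s))\,\rho(x-s)\,dx\,ds.
\]
Its square is $\lesssim\sum_{J,J'}\int_J\int_{J'}|C(z(x),z(x'))|\,dx'\,dx$, where $g_1=\tilde g_J$ and $g_2=\tilde g_{J'}$. The pairs $(x,x')$ with $|\Phi'_{z(x')}(x)|<\delta^{-\e}$ have total measure $O(\delta^{-\e/d})$. By the conclusion $v'\in E_z$ of Lemma \ref{corr}, the other pairs in $J\times J'$ contribute $O(\delta^{-c}|J||J'|)$. This proves (ii). \qed

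\subsection{The supremum over all pairs of scales}
For $\phi\in\mathcal R$, H\"older's inequality and the substitution $y=\phi(t)$ give
\begin{equation}\label{holder}
\int_{1/2\le|t|\le2}|f(x-2^kt)\,g(x-2^l\phi(t))|\,dt\lesssim M_{p_0}f(x)\,M_{q_0}g(x).
\end{equation}
This holds for any conjugate pair $p_0,q_0\in[1,\infty]$. It uses only the averages of $|f|^{p_0}$ and $|g|^{q_0}$ over intervals about $x$ of lengths $O(2^k)$ and $O(2^l)$.

We also record two standard facts. If $h$ has spectrum in $\{|\xi|\le2^{j-l+1}\}$ with $j\ge0$, then
\begin{equation}\label{peetre}
|h(y)|\lesssim2^jMh(x),\qquad 2^l|h'(y)|\lesssim2^{2j}Mh(x)\qquad\text{for }|y-x|\lesssim2^l.
\end{equation}
If $h=\Delta_{l-j}g$, then $|h'|\lesssim2^{j-l}Mh$, and $h=2^{l-j}\tilde h'$ with $|\tilde h|\lesssim Mh$. Let $w$ be supported in $\{1/2\le|t|\le2\}$, and let $\phi\in\mathcal R$ or $\phi(t)=t$. Integration by parts then gives
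\begin{equation}\label{ibp}
\Big|\int\Delta_{l-j}g(x-2^l\phi(t))\,w(t)\,dt\Big|\lesssim2^{-j}\|w\|_{C^1}M^2\Delta_{l-j}g(x).
\end{equation}

\begin{proposition}\label{max}
For $i,j\ge1$ let $\mathcal T_{i,j}=\sup_{k,l\in\Z}\mathcal A_{2^k,2^l}(\Delta_{k-i}f,\Delta_{l-j}g)$. If $r>1$, then
\[
\|\mathcal T_{i,j}\|_r\lesssim2^{-c\max(i,j)}\|f\|_p\|g\|_q.
\]
\end{proposition}

\begin{proof}
By \eqref{holder} the estimate holds with $c=0$. Integrating by parts once, so as to differentiate the factor containing $g$, gives $\mathcal T_{i,j}\lesssim2^{j-i}M_{p_0}(M^2f)\,M_{q_0}(M^2g)$. This settles the case $i>2j$, so it suffices to obtain the decay $2^{-cj}$.

Let $f=\Id_F$ and $g=\Id_G$. Then $\mathcal T_{i,j}\lesssim1$, so we consider levels $0<\tau\lesssim1$. Call a dyadic interval of length $2^k$ \emph{heavy} if the mean of $|\Delta_{k-i}f|^2+|\Delta_{k-j}g|^2$ over its concentric $C_1$-fold dilate is at least $\tau^2/C_1^2$. Here $C_1$ is a large constant. By Plancherel's theorem, the heavy intervals have total length
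\[
B\lesssim\tau^{-2}(|F|+|G|).
\]
Suppose that $\mathcal A_{2^k,2^l}(\Delta_{k-i}f,\Delta_{l-j}g)(x)>\tau$. By the local form of \eqref{holder} with $p_0=q_0=2$, the dyadic intervals of lengths $2^k$ and $2^l$ containing $x$ are both heavy.

Let $\Lambda\ge1$. The points lying in more than $\Lambda$ heavy intervals have measure at most $B/\Lambda$. Define the generation of a heavy interval as the number of heavy intervals containing it. Intervals of the same generation are disjoint. For each heavy $I$ and each $n\le\Lambda$, apply both parts of Proposition \ref{smooth}, with $\delta=2^j$, to the heavy intervals $J\subset I$ of generation $n$. Part (i) covers $k\le l$, and part (ii) covers $k>l$. Chebyshev's inequality gives
\[
|\{\mathcal T_{i,j}>\tau\}|\lesssim B/\Lambda+\Lambda2^{-cj}\tau^{-1}B.
\]
With $\Lambda=2^{cj/2}$, this is $\lesssim2^{-cj/2}\tau^{-3}\max(|F|,|G|)$.

On the other hand, \eqref{holder} gives $\mathcal T_{i,j}\lesssim\min(M^2f,M^2g)$. So the same set has measure $\lesssim\tau^{-3}\min(|F|,|G|)$. The geometric mean of these bounds is a restricted weak type estimate at $(p,q,r)=(6,6,3)$, with constant $O(2^{-cj/12})$.

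Taking geometric means with the bounds for $c=0$, we get restricted weak type estimates with exponential decay at every point of the open triangle $1/p+1/q<1$. Linearize the supremum and apply the multilinear Marcinkiewicz theorem \cite[Section 7.2]{Gr} to finish the proof.
\end{proof}

\section{Proof of Theorem \ref{dec}}\label{sec-dec}

Call a quantity \emph{negligible} if it is pointwise dominated by a function that does not depend on $P,\e,R$ and has $L^r$ norm $O(\|f\|_p\|g\|_q)$.

Let $\chi$ be smooth, even and nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Take $\rho(t)=(\chi(t)-\chi(2t))/t$ and $\rho_k(t)=2^{-k}\rho(2^{-k}t)$. Then $\rho$ is odd and $\sum_k\rho_k(t)=1/t$. Put
\[
T^\phi_{k,l}(f,g)(x)=\int f(x-2^kt)\,g(x-2^l\phi(t))\,\rho(t)\,dt.
\]

Insert $1/t=\sum_k\rho_k(t)$ in $H_P^{\e,R}$. The indices $k$ lying in no $\K_m$ contribute at most $N_{P,R}(f,g)$. For $k\in\K_m$, put $\alpha=2^{-\nu_m}a_m$, so that $1\le|\alpha|<2$, and write
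\[
P(2^kt)=2^{mk+\nu_m}\phi_k(t),\qquad\gamma_k=\max_{m'\ne m}|a_{m'}/a_m|\,2^{(m'-m)k}\le c_0.
\]
The coefficients of $\phi_k-\alpha t^m$ are at most $2\gamma_k$ in absolute value. By the choice of $c_0$, both $\phi_k$ and $\alpha t^m$ lie in $\mathcal R$.

Only $O(1)$ indices in $\K_m\setminus I_m$ contribute, and they are negligible by \eqref{holder}. So we fix $m$ and study $\sum_{k\in I}T_{k,l}^{\phi_k}(f,g)$. Here and below $I=I_m$, $\nu=\nu_m$ and $l=mk+\nu$.

\subsection{Reduction to a monomial}
Let $\mathcal T_j=\sup_{k,l}\mathcal A_{2^k,2^l}(f,\Delta_{l-j}g)$, the supremum being over all $k,l\in\Z$. Write $f=S_kf+\sum_{i\ge1}\Delta_{k-i}f$. Use \eqref{peetre} and \eqref{ibp} for the first term, and Proposition \ref{max} for the others. This gives $\|\mathcal T_j\|_r\lesssim2^{-cj}\|f\|_p\|g\|_q$.

If $\gamma_k\neq0$, choose $b\ge0$ with $2^{-3b-3}<\gamma_k\le2^{-3b}$, and write $g=S_{l-b}g+\sum_{j>b}\Delta_{l-j}g$. By \eqref{peetre} and the mean value theorem,
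\[
|T^{\phi_k}_{k,l}(f,g)-T_{k,l}^{\alpha t^m}(f,g)|\lesssim\gamma_k^{1/3}\,Mf\,M^2g+\sum_{j:\,2^{-3j}<\gamma_k}\mathcal T_j.
\]
Each ratio in the definition of $\gamma_k$ is zero or a nonconstant geometric sequence in $k$, bounded by $1$ on $\K_m$. So only $O(j)$ indices $k\in\K_m$ have $\gamma_k>2^{-3j}$. The sum over $k$ is therefore $\lesssim Mf\,M^2g+\sum_jj\mathcal T_j$, which is negligible.

From now on $\phi(t)=\alpha t^m$. Since $\int\rho=0$,
\begin{equation}\label{three}
T^\phi_{k,l}(f,g)=(\rho_k*f)\,S_lg+S_kf\,B_kg+\sum_{i,j\ge0}R_k^{i,j}.
\end{equation}
Here $B_kg(x)=\int g(x-2^l\phi(t))\rho(t)\,dt$ and $R_k^{i,j}=\int f_{k,i}\,g_{l,j}\,\rho\,dt$, where
\begin{align*}
f_{k,0}&=S_kf(x-2^kt)-S_kf(x),&f_{k,i}&=\Delta_{k-i}f(x-2^kt)\quad(i\ge1),\\
g_{l,0}&=S_lg(x-2^l\phi(t))-S_lg(x),&g_{l,j}&=\Delta_{l-j}g(x-2^l\phi(t))\quad(j\ge1).
\end{align*}

\subsection{The case $\min(i,j)=0$}
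Put $F_k^0=M(2^k(S_kf)')$, and $F_k^i=2^{-i}M^2\Delta_{k-i}f$ for $i\ge1$. Define $G_l^j$ from $g$ in the same way. By \eqref{peetre}, the $C^1$ norms in $t$ of $f_{k,0}$ and $g_{l,0}$ on $[-2,2]$ are $O(F_k^0)$ and $O(G_l^0)$. With \eqref{ibp} this gives $|R_k^{i,j}|\lesssim F_k^iG_l^j$ when $\min(i,j)=0$.

By the Littlewood--Paley and Fefferman--Stein inequalities, $\|(F_k^i)_k\|_{L^p(\ell^2)}\lesssim2^{-i}\|f\|_p$, and likewise for $G^j_l$. Cauchy--Schwarz in $k$ shows that the sum of all these terms is negligible.

\subsection{The case $i,j\ge1$}
Let $\ell=\max(i,j)$. We display the dependence on the parameters by writing $R_k^{i,j}=R_k^{\nu,\alpha}$. It suffices to show that
\begin{equation}\label{hh}
\Big\|\sup_{\nu\in\Z}\,\sup_{1\le|\alpha|<2}\,\sup_I\Big|\sum_{k\in I}R_k^{\nu,\alpha}\Big|\Big\|_r\lesssim2^{-c\ell}\|f\|_p\|g\|_q.
\end{equation}
By \eqref{peetre}, changing $\alpha$ by $2^{-3\ell}$ changes $R_k^{\nu,\alpha}$ by $O(2^{-\ell}M\Delta_{k-i}f\,M\Delta_{l-j}g)$. This error is summed in $k$ as in the previous case. So we may restrict $\alpha$ to a set $\mathcal N$ of $O(2^{3\ell})$ values.

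For each $\nu$, since $m\ge2$, at most five indices $k$ satisfy $|(k-i)-(l-j)|\le2$. They contribute at most $5\mathcal T_{i,j}$. For the other indices, $R_k^{\nu,\alpha}$ has spectrum in $\{2^{-n-2}\le|\xi|\le2^{-n+2}\}$, where $n=\min(k-i,l-j)$ is strictly increasing in $k$.

We bound the supremum over $(\nu,\alpha)\in\Z\times\mathcal N$ by an $\ell^s$ norm, with $s$ large, and apply Lemma \ref{rev}. Put $F_k=M_{p_0}\Delta_{k-i}f$ and $G_l=M_{q_0}\Delta_{l-j}g$. By \eqref{holder}, $|R_k^{\nu,\alpha}|\lesssim\mathcal T_{i,j}^\theta(F_kG_l)^{1-\theta}$ for $0<\theta<1$. The remaining part of the left side of \eqref{hh} is thus at most a constant times
\begin{equation}\label{young}
2^{3\ell/s}\Big\|\mathcal T_{i,j}^\theta\Big(\sum_\nu\Big(\sum_k(F_kG_{mk+\nu})^{2(1-\theta)}\Big)^{s/2}\Big)^{1/s}\Big\|_r.
\end{equation}

One of $p_0,q_0$ is at most $2$. So we can choose $w_1>\max(p_0,2)$ and $w_2>\max(q_0,2)$ with $1/w_1+1/w_2>1/2$. Fix $\theta>0$ with $2(1-\theta)(1/w_1+1/w_2)>1$. For all large $s$, Young's convolution inequality on $\Z$ bounds the last factor in \eqref{young} by $(\|(F_k)\|_{\ell^{w_1}}\|(G_l)\|_{\ell^{w_2}})^{1-\theta}$.

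The Fefferman--Stein and Littlewood--Paley inequalities give $\|(F_k)\|_{L^p(\ell^{w_1})}\lesssim\|f\|_p$ and $\|(G_l)\|_{L^q(\ell^{w_2})}\lesssim\|g\|_q$. By H\"older's inequality and Proposition \ref{max}, \eqref{young} is
\[
\lesssim2^{3\ell/s-c\theta\ell}\|f\|_p\|g\|_q.
\]
Since $c\theta$ does not depend on $s$, a large $s$ gives \eqref{hh}.

\subsection{The main terms}
Define $K_k^\chi f=\int f(\cdot-y)(1-\chi(2^{-k}y))\,dy/y$, so that $\rho_k*f=K^\chi_{k-1}f-K^\chi_kf$. If $m$ is even, then $B_kg=0$. If $m$ is odd, put $\chi_\alpha(y)=\chi(|y/\alpha|^{1/m})$. The substitution $y=2^l\alpha t^m$ gives
\[
B_kg=e_m\sgn(\alpha)\,(K^{\chi_\alpha}_{l-m}g-K_l^{\chi_\alpha}g).
\]

The following three sequences, indexed by $k$, have $L^p(\ell^2)$ norm $O(\|f\|_p)$ for every $1<p<\infty$:
\[
S_kf-\E_kf,\qquad K_k^\chi f-\E_kHf,\qquad\sup_{1\le|\alpha|\le2}|K_k^{\chi_\alpha}f-\E_kHf|.
\]
The first is the standard comparison with the dyadic martingale; see \cite[Section 3]{JSW}. For the second, note in addition that $K_k^\chi-S_kH$ is convolution with the $2^k$-dilate of a Schwartz function of mean zero. The same holds with $\chi_1$ in place of $\chi$. For the third, write $K_k^{\chi_\alpha}-K_k^{\chi_1}=\int_1^{|\alpha|}\partial_\beta K_k^{\chi_\beta}\,d\beta$. The kernels in this integral are dilates of odd bump functions with uniform bounds, so Minkowski's inequality applies.

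By these bounds and \eqref{parts}, modulo negligible terms,
\[
\sum_{k\in I}(\rho_k*f)\,S_lg=[(K_k^\chi f),(S_{mk+\nu}g)]\equiv\Pi_{m,\nu,I}(Hf,g)
\]
and
\[
\sum_{k\in I}S_kf\,B_kg\equiv e_m\sgn(\alpha)\,[(\E_{mk+\nu}Hg),(\E_kf)]\equiv-e_m\sgn(\alpha)\,\Pi_{m,\nu,I}(f,Hg).
\]
Together with \eqref{three}, this proves Theorem \ref{dec}. \qed

\section{Proofs of Theorems \ref{thm-lip} and \ref{thm-size}}\label{sec-pos}

By scaling we may take $T=1$; the case $T=\infty$ follows by monotone convergence. Where $P_x=0$, the operator is $|g|$ times a maximally truncated Hilbert transform of $f$. Elsewhere we apply Theorem \ref{dec}.

\subsection{The paraproducts}
In both theorems, $|a_m|$ is comparable to a function $b\ge0$ with $\|b\|_{\Lip}\le1$. For $b(x)>0$, let $W(x)$ be the largest dyadic interval $W\ni x$ with $\inf_Wb\ge|W|$. These intervals partition $\{b>0\}$. Comparing $W(x)$ with its parent gives $|W(x)|\le b(x)\le4|W(x)|$. So $\nu(x)=\log_2|W(x)|$ satisfies the hypothesis of Theorem \ref{para}, and $|\nu-\nu_m|\lesssim1$.

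Changing $\nu$ by $1$ changes $\Pi_{m,\nu,I}(F,G)$ by at most the product of the dyadic square functions of $F$ and $G$. Hence all the paraproducts obey the desired bound for $r>1$. It remains to estimate $N_{P_x,1}(f,g)(x)$.

\subsection{Measurable coefficients}
Let $\psi=\sum_{m\in\mathcal M}\beta_mt^m$ with $\max|\beta_m|=1$, and suppose $\kappa\ge2$, since otherwise $N_{P,1}=0$. The Vandermonde matrix $(m^j)_{m\in\mathcal M,\,1\le j\le\kappa}$ is invertible. Hence $\sum_{j=1}^\kappa|\psi^{(j)}|\gtrsim1$ on $\{1/2\le|t|\le2\}$. By van der Corput's sublevel estimate, the part of this set where $|\psi'|\le\lambda$ has measure $O(\lambda^{1/(\kappa-1)})$. So the part where $\psi\in E$ has measure
\[
\lesssim\inf_{0<\lambda\le1}\big(|E|/\lambda+\lambda^{1/(\kappa-1)}\big)\lesssim|E|^{1/\kappa}.
\]
It follows that $\int_{1/2\le|t|\le2}|h(x-L\psi(t))|\,dt\lesssim M_sh(x)$ for $s>\kappa$ and $L>0$.

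If $1/p+\kappa/q<1$, choose $p_1<p$, $q_1<q$ and $s>\kappa$ with $1/p_1+s/q_1=1$. Apply H\"older's inequality on each of the $O(1)$ shells covering $\Theta(P)$. This gives $\sup_PN_{P,1}(f,g)\lesssim M_{p_1}f\,M_{q_1}g$, which proves Theorem \ref{thm-size}.

\subsection{Lipschitz coefficients}
By H\"older's inequality,
\[
N_{P_x,1}(f,g)\lesssim M_{p_0}f\,(\mathcal B|g|^{q_0})^{1/q_0},\qquad\mathcal Bh(x)=\int_{\Theta(P_x)\cap[-1,1]}|h(x-P_x(t))|\,\frac{dt}{|t|}.
\]
The operator $\mathcal B$ is bounded on $L^\infty$, so it suffices to bound it on $L^1$.

Take $c_d=1/(2dC_0)$. For fixed $|t|\le1$, the map $x\mapsto y=x-P_x(t)$ is bi-Lipschitz, with derivative at least $1/2$. Suppose that $t\in\Theta(P_x)$, and let $m$ be the index of either of the two largest terms. Then
\[
|a_m(y)t^m-a_m(x)t^m|\le c_d|P_x(t)|\le\tfrac12|a_m(x)t^m|.
\]
Hence $t$ lies in the set $\Theta'(y)$ on which some two nonzero terms of $P_y$ have ratio between $1/(3C_0)$ and $3C_0$. Since $\int_{\Theta'(y)}dt/|t|\lesssim1$,
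\[
\|\mathcal Bh\|_1\le2\int|h(y)|\int_{\Theta'(y)}\frac{dt}{|t|}\,dy\lesssim\|h\|_1.
\]
This proves Theorem \ref{thm-lip}. \qed

\section{Proof of Theorem \ref{thm-neg}}\label{sec-neg}

\subsection{A probabilistic construction}
Let $y=(y_i)$ and $z=(z_a)$ be independent and uniformly distributed in $\{\pm1\}^n$.

\begin{definition}
A \emph{scheme} of length $n$ consists of real numbers $\tau_1<\dots<\tau_n$ and real functions $\sigma_1<\dots<\sigma_n$ and $\vartheta$ of $(y,z)$. We require that $\sigma_a$ depend only on $y$ and $z_1,\dots,z_{a-1}$, and that $\sigma_a\ne\tau_i+\vartheta$ always. Its \emph{score} is
\[
Z=\frac1n\sum_{i,a}y_iz_a\Id_{\{\sigma_a<\tau_i+\vartheta\}}.
\]
\end{definition}

\begin{lemma}\label{scheme}
For every $h$ there is a scheme with $\mathbf P(Z\ge h)\ge1/2$.
\end{lemma}

\begin{proof}
We first concatenate $L$ independent copies of a scheme by storing their thresholds in successive digits of one number. This imitates the binary search example from online learning \cite{Lit}.

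After a dilation, assume $|\tau_i|,|\sigma_a|,|\vartheta|\le1$. Choose $0<\eta\le1/10$ with $|\sigma_a-\tau_i-\vartheta|>2\eta$ always. Mark the copies by superscripts $b=1,\dots,L$, and define
\[
\tau'_{b,i}=10b+\eta^b\tau_i,\qquad
\sigma'_{b,a}=10b+\eta^b\sigma_a^{(b)}+\sum_{c<b}\eta^c\vartheta^{(c)},\qquad
\vartheta'=\sum_{c=1}^L\eta^c\vartheta^{(c)}.
\]
In lexicographic order this is a scheme of length $nL$. The number $\sigma'_{b,a}-\tau'_{b,i}-\vartheta'$ has the sign of $\sigma_a^{(b)}-\tau_i-\vartheta^{(b)}$, because $\sum_{c>b}\eta^c<2\eta^{b+1}$. For $b\neq b'$, we have $\sigma'_{b,a}<\tau'_{b',i}+\vartheta'$ exactly when $b<b'$. So the new score is
\[
Z'=\frac1L\sum_bZ^{(b)}+W,\qquad W=\frac1L\sum_{b<b'}U_bV_{b'},
\]
where $U_b=n^{-1/2}\sum_az_a^{(b)}$ and $V_b=n^{-1/2}\sum_iy_i^{(b)}$. Note that $\mathbf EW=0$ and $\mathbf EW^2\le1/2$.

Next we show that $W$ has a lower tail independent of the scheme. Let $L$ be even, and let $\bar U$ and $\bar V$ be the sums $\sum_{b\le L/2}U_b$ and $\sum_{b>L/2}V_b$, divided by $\sqrt{L/2}$. Then $W=W'+\frac12\bar U\bar V$, where $W'$ collects the pairs $b<b'$ lying in the same half. Reverse the signs of $V_b$ for $b\le L/2$ and of $U_b$ for $b>L/2$. This preserves the joint law, fixes $\bar U\bar V$ and reverses $W'$. Hence
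\[
\mathbf P(W\le-s)\ge\tfrac12\mathbf P(\bar U\bar V\le-2s).
\]
Let $\mu=\mathbf EZ$, and let $\mathcal G_1,\mathcal G_2$ be independent standard Gaussians. For $L$ large, the law of large numbers and the central limit theorem give
\[
\mathbf P(Z'\le-1)\ge\beta(\mu):=\tfrac14\mathbf P(\mathcal G_1\mathcal G_2\le-2\mu-4).
\]

Now replace $\vartheta'$ by a very negative constant on the event $Z'<0$. The result is a scheme with score $\max(Z',0)$, whose mean is at least $\mu+\beta(\mu)$. The function $\beta$ is positive and decreasing. Starting from a scheme with $Z=0$ and iterating, we therefore obtain arbitrarily large means.

Finally, take a scheme with $\mu\ge h+3$ and concatenate once more. For $L$ large, the law of large numbers and $\mathbf P(W<-2)\le1/8$ give $\mathbf P(Z'\ge h)\ge1/2$.
\end{proof}

\subsection{Construction of the coefficient}
Fix $h\in\mathbb N$ and a scheme from Lemma \ref{scheme}. Dilating, rounding and translating do not change the score. So we may assume that $\tau_i=mk_i$ with integers $k_i\ge h$, and that $\sigma_a\ge1$ and $\vartheta$ are integer valued. Let $B$ bound all $\sigma_a$ and $|\vartheta|$, and let $N>k_n$ be large.

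Let $r_1,r_2,\dots$ be the Rademacher functions on $[0,1)$, extended by zero. Put $y_i=r_{k_i+1}$ and, recursively, $z_a=r_{N+\sigma_a}$. The event $\{\sigma_a=s\}$ is determined by the $r_j$ with $j<N+s$. Hence $y_1,\dots,y_n,z_1,\dots,z_n$ are independent signs on $[0,1)$. By Khintchine's inequality,
\[
F=n^{-1/2}\sum_iy_i,\qquad G=n^{-1/2}\sum_az_a
\]
have norm $O_s(1)$ in every $L^s$ with $s<\infty$. Moreover $\E_{-j}G=n^{-1/2}\sum_az_a\Id_{\{N+\sigma_a\le j\}}$. So, with $\nu(x)=-N-\vartheta(x)$,
\begin{equation}\label{score}
\Pi_{m,\nu(x),I}(F,G)(x)=Z(x)\qquad(0\le x<1)
\end{equation}
for every interval $I$ containing all the $-k_i$.

The function $2^{\nu(x)}$ is at most $2^{B-N}$, and it is constant on dyadic intervals of length $2^{-N-B}$. On each such interval in $[0,1)$, multiply it by a trapezoid that vanishes at the endpoints and equals $1$ on the middle nine tenths. Call the result $u_h$, extended by zero. Then
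\[
|u_h(x)-u_h(x')|\le\min(20\cdot4^B|x-x'|,\,2^{B-N}).
\]
The Lipschitz constant here is independent of $N$. Since $\omega(t)/t\to\infty$, we can choose $N$ so large that $u_h\le1$ and $u_h$ has modulus of continuity $\omega$. On a set of measure at least $9/20$ we have both $u_h=2^\nu$ and $Z\ge h$.

The function $u=\sum_hu_h(\cdot-10h)$ also has modulus $\omega$, because $0\le u_h\le\omega(1)$. By translation invariance, it suffices to show that, for fixed $T,p,q,r$, the norms of the operators with coefficients $u_h$ tend to infinity.

Let $h$ be so large that $2^{-h}\le T/2$, and let $I_\e=\{k:2\e\le2^k\le T/2\}$. Schwartz functions with spectrum away from $0$ are dense in $L^4\cap L^p$ and in $L^4\cap L^q$. Approximate $F$ and $G$ in these spaces by such functions $\tilde F$ and $\tilde G$. The function $\nu$ takes finitely many values, and Theorem \ref{para} applies to each constant value. So by \eqref{score} we can arrange that, on a set of measure at least $2/5$,
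\[
u_h=2^\nu\quad\text{and}\quad|\Pi_{m,\nu,I_\e}(\tilde F,\tilde G)|\ge h-1\quad\text{for all small }\e.
\]

Write $H^\e$ for $H_P^{\e,T}$ with $P_x=u_h(x)t^m$. Apply Theorem \ref{dec}, with exponents $(4,4,2)$, to the pairs $(H\tilde F,\tilde G)$ and $(\tilde F,H\tilde G)$. Since $H^2=-\pi^2$, on the same set
\[
\big|H^\e(H\tilde F,\tilde G)+e_mH^\e(\tilde F,H\tilde G)+\pi^2(1-e_m^2)\,\Pi_{m,\nu,I_\e}(\tilde F,\tilde G)\big|\le\mathcal E.
\]
Here $\mathcal E$ is independent of $\e$, and $\|\mathcal E\|_2\lesssim1$ uniformly in $h$. Let $\e\to0$. For large $h$, one of the two principal values is $\gtrsim h$ in modulus on a set of measure at least $1/10$. The $L^p$ norms of $\tilde F,H\tilde F$ and the $L^q$ norms of $\tilde G,H\tilde G$ are $O(1)$. This proves Theorem \ref{thm-neg}. \qed

\appendix

\section{Sharpness of Theorem \ref{thm-size}}\label{app}

\begin{proposition}
There are Lipschitz coefficients $a_m$, $m\in\mathcal M$, with $|a_m|\sim1$, for which \eqref{main} with $T=1$ fails whenever $1/p+\kappa/q>1$.
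\end{proposition}

\begin{proof}
Let $\beta_m=\prod_{m'\ne m}m'/(m'-m)$ and $\psi(t)=\sum_m\beta_mt^m$. By Lagrange interpolation, $\sum_m\beta_m=1$ and $\sum_m\beta_mm^j=0$ for $1\le j<\kappa$. Hence $\psi(t)=1+O(|t-1|^\kappa)$.

For $1/4\le x\le1/2$ set $P_x(t)=x\psi(t/x)$, and extend the coefficients as constants on both sides. For these $x$, we have $x-P_x(t)=O(\eta^\kappa)$ when $|x-t|\le\eta$. Let $f$ and $g$ be nonnegative bump functions of height $1$ about the origin, with widths $\eta$ and $C\eta^\kappa$. Then $H^*_{P,1}(f,g)\gtrsim\eta$ on $[1/4,1/2]$, while $\|f\|_p\|g\|_q\lesssim\eta^{1/p+\kappa/q}$. Let $\eta\to0$.
\end{proof}

For $\kappa\ge2$, the same example shows that the smallness assumption in Theorem \ref{thm-lip} cannot be dropped.

\end{document}
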